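\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumerate,parskip}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\XX}{\mathfrak X}
\newcommand{\HH}{\mathcal H}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Partial Galois orbits and the corank of the Selmer group of elliptic curves over cyclotomic fields}
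\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the number of characters of an abelian field that contribute to the corank of the Selmer group of an elliptic curve $E/\Q$. Suppose that the field lies between $\Q(\mu_m)$ and $\Q(\mu_n)$, with $n/m$ at most a small power of $n$. Then that number is at most a constant times the number of conjugacy classes of characters over the field of values of the characters modulo $m$. We also prove that the rank, the analytic rank and the Selmer corank of $E$ over $\Q(\mu_n)$ are $O(n^{1-c})$ for every powerful number $n$, with an absolute constant $c>0$. The results are unconditional.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $E/\Q$ be an elliptic curve, let $K/\Q$ be a finite abelian extension and let $p$ be a prime. Following work of M.~Kurihara \cite{Kur} and C.-H.~Kim \cite{Kim} over $\Q$, A.~Angurel \cite{Ang} described the $\chi$-parts of $\Sel(K,E[p^\infty])$ by twisted Kurihara numbers, under hypotheses which include $p\nmid[K:\Q]$ and a main conjecture. The first of these numbers, $\delta_{1,\chi}$, is a non-zero multiple of $L(E,\chi,1)$, and the $\chi$-part is infinite exactly when it vanishes. This description treats one character at a time. It does not say how many characters contribute, so it leaves open how large the rank of $E(K)$ is. The conjectures in \cite{DFK} and \cite{MR} predict that very few do.

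The known upper bounds go back to D.~Rohrlich \cite{Roh}. If $L(E,\chi,1)$ vanishes, then so do the values at all the Galois conjugates of $\chi$, and an average over a large enough orbit can be shown to be non-zero. Rohrlich treated conductors supported on a fixed set of primes. G.~Chinta \cite{Chi} added a mollifier and bounded the analytic rank over $\Q(\mu_q)$ by $O(q^{7/8+\epsilon})$ for prime $q$. The exponent was lowered to $45/52$ in \cite{DK} and to $7/10$ by Shekhar, Singh and Singh (see \cite[\S2.1]{PT} and \cite{PS}). For a general large conductor $q$, V.~Pa\c{s}ol and G.~C.~\c{T}urca\c{s} \cite[Theorems 5 and 6]{PT} prove non-vanishing when $\chi$ has order above $q^{3/4+\epsilon}$, when $q>\mathrm{rad}(q)^{7/2+\epsilon}$, and in some cases with $q>\mathrm{rad}(q)^{3+\epsilon}$.

In all these results the order of $\chi$ is larger than $q^{2/3}$. A cyclotomic field need not have characters of that size. If $n$ is the product of the primes up to $x$, every character modulo $n$ has order $n^{o(1)}$. If $n$ is the square of that product, every order is at most $n^{1/2+o(1)}$. Methods which do not use conjugation give a positive proportion of non-zero values, as in \cite{BFKMMS} for prime moduli, or construct particular fields with finitely many points, as in \cite{FN}.

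In this article we use orbits of any size. Write $v(K)$ for the number of characters $\chi$ of $\Gal(K/\Q)$ with $L(E,\chi,1)=0$, and $s_p(K)$ for the $\Z_p$-corank of $\Sel(K,E[p^\infty])$. Thus $s_p(K)$ is the sum of $\rank E(K)$ and the corank of the $p$-primary Tate-Shafarevich group. Let $\lambda(m)$ be the exponent of $(\Z/m)^\times$.

\begin{theorem}(See Theorem \ref{th:orbits} and Proposition \ref{prop:descent})
There is an absolute constant $\eta>0$ with the following property. Let $m\mid n$ with $n/m\leq n^\eta$, and let $\Q(\mu_m)\subset K\subset\Q(\mu_n)$. Let $o_m(K)$ be the number of orbits of $\Gal(\overline\Q/\Q(\mu_{\lambda(m)}))$ on the characters of $\Gal(K/\Q)$. Then, for every $E/\Q$ and every prime $p$,
\[v(K)\ll_E o_m(K),\qquad s_p(K)\ll_{E,p} o_m(K)(\log 2n)^2.\]
\label{th:intro1}
\end{theorem}

There is no condition on the factorisation of $m$, and the first bound loses no logarithm. For instance, let $F$ be cyclic of prime degree $\ell\nmid\varphi(m)$ and conductor at most $m^\eta$. The field $F(\mu_m)$ has $\ell\varphi(m)$ characters, but only $O_E(\varphi(m))$ of them occur in its Mordell-Weil group, however large $\ell$ is.

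Together with a second argument for a large repeated prime, this gives a power saving on a whole class of cyclotomic fields. Recall that $n$ is \emph{powerful} if the square of every prime divisor of $n$ divides $n$.

\begin{theorem}(See Theorem \ref{th:powerful})
There is an absolute constant $c>0$ such that, for every $E/\Q$, every prime $p$ and every powerful number $n$, the field $K=\Q(\mu_n)$ satisfies
\[\rank E(K)+\ord_{s=1}L(E/K,s)\ll_E n^{1-c},\qquad s_p(K)\ll_{E,p}n^{1-c}.\]
\end{theorem}

In particular, this holds for every perfect square. For moduli such as the primorials, Corollary \ref{cor:smooth} saves an arbitrary power of $\log n$ in the same three quantities.

The proof of Theorem \ref{th:intro1} averages over the conjugates of $\chi$ by automorphisms which fix all the characters modulo $m$. Such an average is too short to be evaluated. We estimate its variance instead, as $\chi$ is multiplied by characters modulo $m$. The difficulty is that the root numbers need not oscillate on a short orbit. We deal with it by multiplying the $L$-value both by a mollifier in $\chi$ and by a sum over primes in $\overline\chi$. Every term on the dual side of the functional equation then contains a large prime which cannot cancel. This spreads the terms over the residue classes, and Parseval's identity gives the required saving whatever the root numbers are.

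\begin{remark}
We do not prove that $s_p(\Q(\mu_n))=o(\varphi(n))$ for all $n$. Theorem \ref{th:intro1} is useful only when a small divisor of $n$ accounts for part of $\lambda(n)$. It says nothing, for example, when $n=\ell(2\ell-1)$ with both factors prime. Nor do we bound the orders of the finite $\chi$-parts.
\end{remark}

The rest of the article has three sections. In \S\ref{sec:L} we collect the facts about twisted $L$-values that are needed. The analytic estimates are proven for a general newform of weight $2$ in \S\ref{sec:av}. They are applied to elliptic curves in \S\ref{sec:EC}, which ends with some examples.

\section{Twisted \texorpdfstring{$L$}{L}-values}
\label{sec:L}

We write $\XX_q$ for the group of Dirichlet characters modulo $q$. They are extended multiplicatively to fractions whose numerator and denominator are prime to $q$. For $\chi\in\XX_q$, primitive or not, put $\tau(\chi)=\sum_{x\bmod q}\chi(x)e(x/q)$, where $e(x)=e^{2\pi ix}$. As usual, $d=d_2$ and $d_4$ are divisor functions, and $\omega$ counts distinct prime factors.

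\subsection{Modular symbols and Selmer groups}

For a primitive character $\chi$, let $L(E,\chi,s)=\sum a_j(E)\chi(j)j^{-s}$. We identify the characters of an abelian field with primitive Dirichlet characters.

\begin{lemma}
If $L(E,\chi,1)=0$, then $L(E,\chi^t,1)=0$ for every $t\in\widehat\Z^\times$.
\label{lem:conj}
\end{lemma}

\begin{proof}
Let $q$ be the conductor of $\chi$. By Birch's formula \cite[I.8]{MTT}, $L(E,\chi,1)$ is a non-zero multiple of $\sum_a\overline\chi(a)[a/q]^{\chi(-1)}$, and the modular symbols $[a/q]^\pm$ are rational.
\end{proof}

\begin{theorem}(\cite[Corollary 14.3]{Kato})
Let $\chi$ be a character of an abelian field $K$. If $L(E,\chi,1)\neq0$, then $\chi$ does not occur in $\Sel(K,E[p^\infty])^\vee\otimes\overline\Q_p$.
\label{th:kato}
\end{theorem}

By Lemma \ref{lem:conj}, this does not depend on how the values of $\chi$ are embedded in $\overline\Q_p$.

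\subsection{Functional equation}

Let $f=\sum a_je(jz)$ be a newform of weight $2$, level $N_f$ and any character.

\begin{assumption}
There are a divisor $N'$ of $N_f$ prime to $q$ and a constant $c_q$ of modulus one such that, for every primitive $\chi\in\XX_q$, the series $\sum a_j\chi(j)e(jz)$ is a newform of level $N'q^2$ with root number
\[W(\chi)=c_q\,\chi(N')\,\tau(\chi)^2/q.\]
We use the same formula to define $W(\chi)$ for imprimitive $\chi$.
\label{ass}
\end{assumption}

Put $\alpha(j)=a_j/j$ if $(j,q)=1$ and $\alpha(j)=0$ otherwise. Let $\nu$ be the Dirichlet inverse of $\alpha$. It is supported on cube-free numbers, and both $|\alpha(j)|$ and $|\nu(j)|$ are at most $d(j)/\sqrt j$. Let $C=N'q^2/4\pi^2$. Splitting the Mellin integral gives, for primitive $\chi$ and any $X>0$,
\begin{equation}
L(f,\chi,1)=\sum_j\alpha(j)\chi(j)e^{-j/X}+W(\chi)\sum_j\overline{\alpha(j)\chi(j)}\,e^{-jX/C}.
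\label{eq:afe}
\end{equation}

\begin{lemma}
Given $E$, every primitive character can be written as $\chi_0\chi$, where the factors are primitive of coprime conductors $q_0\ll_E1$ and $q$, and the newform $f$ attached to $E\otimes\chi_0$ satisfies Assumption \ref{ass} for $q$. The pair $(q_0,q)$ depends only on the conductor. Moreover, $L(E,\chi_0\chi,1)=0$ if and only if $L(f,\chi,1)=0$.
\label{lem:bad}
\end{lemma}

\begin{proof}
At each bad prime $\ell$ of $E$ there is a bound $a_\ell^0$ such that twists of conductor exponent above $a_\ell^0$ have trivial $L$-factor and an $\varepsilon$-factor which depends only on the central character and the twist \cite[Proposition 3.8]{JL}. Put in $q_0$ the powers of bad primes whose exponent is at most $a^0_\ell$.

At the primes dividing $q$, the central character of $f$ is unramified, so the twist has the local factors that it would have if $f$ were unramified there. Hence the usual formula for coprime twists \cite[Proposition 14.20]{IK} holds, with $N'$ the prime-to-$q$ part of $N_f$. The two $L$-series in the statement differ by finitely many Euler factors, which have no zero or pole at $s=1$.
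\end{proof}

\subsection{Exponential sums and multiplicative functions}

The next lemma is a form of the classical twisting formula for Gauss sums.

\begin{lemma}
Let $k\geq1$, let $w=(q,k^3)$ and let $r$ divide $q/(q,k^6)$. Let $\chi\in\XX_q$, $\psi\in\XX_w$ and $\xi\in\XX_r$, with $\chi$ and $\chi\xi$ primitive. Then
\[W(\chi\xi\psi)/W(\chi\xi)=W(\chi\psi)/W(\chi).\]
\label{lem:gauss}
\end{lemma}

\begin{proof}
Since $\tau(\chi)=\prod_{\ell^a\|q}\chi_\ell(q/\ell^a)\tau(\chi_\ell)$, we need to see that $\tau(\chi_\ell\psi_\ell)/\tau(\chi_\ell)$ is unchanged when $\chi_\ell$ is multiplied by $\xi_\ell$. This is clear unless $\ell$ divides both $w$ and $r$. In that case $b=3v_\ell(k)$ satisfies $0<2b<a$, and $\psi_\ell$ and $\xi_\ell$ are trivial on $1+\ell^{a-b}\Z$.

There is a unit $x_0$ such that $\chi_\ell(1+\ell^{a-b}z)=e(-x_0z/\ell^b)$. Replace $x$ by $x(1+\ell^{a-b}z)$ in the Gauss sum and average over $z$. Only $x\equiv x_0\bmod\ell^b$ survives, so $\tau(\chi_\ell\psi_\ell)=\psi_\ell(x_0)\tau(\chi_\ell)$. The same $x_0$ works for $\chi_\ell\xi_\ell$.
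\end{proof}

Let $S(z;q)=\sum_{(x,q)=1}e((x+z\bar x)/q)$ be the Kloosterman sum. For an odd prime $P$, an exponent $a\geq2$ and a unit $z$, Sali\'e's formula \cite[\S12.3]{IK} reads
\begin{equation}
S(z;P^a)=\varepsilon P^{a/2}\sum_{x^2\equiv z\bmod P^a}\Bigl(\frac xP\Bigr)^ae(2x/P^a),
\label{eq:salie}
\end{equation}
where $|\varepsilon|=1$ and $\varepsilon$ does not depend on $z$. We also have
\begin{equation}
\sum_{x\bmod P^2,\ x^{P-1}\equiv1}e(kx/P^2)\ll P^{11/12}\quad\text{if }P^2\nmid k.
\label{eq:heilbronn}
\end{equation}
This is Heath-Brown's bound \cite{HB} when $P\nmid k$. When $P\|k$, the sum is $-1$.

\begin{theorem}(\cite[Theorem 1]{Shiu})
Let $g\geq0$ be multiplicative, with $g(j)\leq d(j)^A$. If $w\leq\sqrt x$ and $(a,w)=1$, then
\[\sum_{x<j\leq2x,\ j\equiv a\bmod w}g(j)\ll_A\frac{x}{\varphi(w)\log x}\exp\Bigl(\sum_{\ell\leq2x}\frac{g(\ell)}\ell\Bigr),\]
where $\ell$ runs through the primes.
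\label{th:shiu}
\end{theorem}

\section{Averages over partial orbits}
\label{sec:av}

Throughout this section, $f$ and $q$ satisfy Assumption \ref{ass}, $q$ is large and the implied constants may depend on $f$. The section is devoted to the following two results.

\begin{theorem}
There is an absolute constant $\delta>0$ with the following property. Let $r$ and $w$ be divisors of $q$ with $q/r\leq q^\delta$ and $w\leq q^\delta$. Let $\chi\in\XX_q$, let $\psi_1,\dots,\psi_h\in\XX_w$ be distinct and let $\varepsilon_1,\dots,\varepsilon_h$ have modulus one. Then there are $O(\varphi(r)/h)$ characters $\xi\in\XX_r$ such that, for every $i$, the character $\chi\xi\psi_i$ is primitive and
\[W(\chi\xi\psi_i)=\varepsilon_iW(\chi\xi),\qquad L(f,\chi\xi\psi_i,1)=0.\]
\label{th:small}
\end{theorem}

\begin{theorem}
Let $P$ be an odd prime with $P^2\mid q$, and let $\Psi\subset\XX_{P^2}$ be the subgroup of order $P$. There are $O_\epsilon(q^{1+\epsilon}P^{-1/192})$ primitive $\chi\in\XX_q$ such that $L(f,\chi',1)=0$ for every primitive $\chi'\in\chi\Psi$.
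\label{th:large}
\end{theorem}

Until the end of \S\ref{sec:proofsmall}, we use the parameters
\[Z=q^\delta,\qquad Y=Z^2,\qquad H=Y^{200},\qquad X_0=q/H^3,\qquad X=C/X_0\asymp qH^3.\]
The value of $\delta$ will be fixed at the end. The implied constants may depend on it, but an exponent written as $O(1)$ does not.

\subsection{The test function}

We truncate the mollifier with the weights of the Rosser-Iwaniec beta-sieve (see \cite[Chapter 6]{FI}).

\begin{definition}
Let $u$ have distinct prime factors $\ell_1>\dots>\ell_s$. Put $\rho(u)=1$ if $\ell_1\cdots\ell_{i-1}\ell_i^{100}\leq Y^{100}$ for every $i$, and $\rho(u)=0$ otherwise. Let $b=(\rho\nu)*\alpha$.
\end{definition}

We have $\rho(u)=1$ for $u\leq Y$. If $\rho(u)\nu(u)\neq0$, then $u\leq H$ and $u$ has no prime factor above $Y$. Write $j=j_0j_1$, where $j_0$ is composed of the primes up to $Y$ and $j_1$ of the others. Then
\begin{equation}
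b(j)=b(j_0)\alpha(j_1),\qquad|b(j)|\leq d_4(j)/\sqrt j,\qquad b(j)=0\ \text{ for }1<j\leq Y.
\label{eq:b}
\end{equation}
Let $\theta=99/100$. Put $g(j)=d_4(j)^2$ if every prime factor of $j$ exceeds $Y^{\theta^{\omega(j)}}$, and $g(j)=0$ otherwise.

\begin{lemma}
If $b(j_0)\neq0$, then $g(j)=d_4(j)^2$. Moreover, for every unit $a$ modulo $w$,
\[\sum_{j\ q^2\text{-smooth}}\frac{g(j)}j\ll1,\qquad\sum_{Y<j\leq q^2,\ j\equiv a\bmod w}\frac{g(j)}j\ll\frac1{\varphi(w)}.\]
\label{lem:sieve}
\end{lemma}

\begin{proof}
The first assertion is clear when $j_0=1$. Otherwise write $j_0=\ell^ej'$, where $\ell$ is the least prime factor and $\ell\nmid j'$. Summing first over the powers of $\ell$ gives
\[b(j_0)=\alpha(\ell^e)\sum_{u\mid j'}\nu(u)\alpha(j'/u)\bigl(\rho(u)-\rho(u\ell)\bigr).\]
So some $u\mid j'$ has $\rho(u)=1$ and $\rho(u\ell)=0$. For this $u$, let $R_i=Y^{100}/(\ell_1\cdots\ell_i)$. The condition $\ell_i^{100}\leq R_{i-1}$ gives $R_i\geq R_{i-1}^\theta$. Therefore $\ell^{100}>R_s\geq Y^{100\theta^s}$. Since $s\leq\omega(j)$, the assertion follows.

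For $s\geq0$, let $g_s$ be the multiplicative function equal to $2^{\omega(j)}d_4(j)^2$ if every prime factor of $j$ exceeds $Y^{\theta^s}$, and to $0$ otherwise. Then $g\leq\sum_s2^{-s}g_s$. Since $\log q\asymp\log Y$, Mertens' theorem gives
\[\exp\Bigl(\sum_{\ell\leq2q^2}\frac{g_s(\ell)}\ell\Bigr)\ll\theta^{-32s},\]
and $\theta^{-32}<2$. The first bound now follows from the Euler product of each $g_s$. The second follows from Theorem \ref{th:shiu} on $O(\log q)$ dyadic intervals.
\end{proof}

In the rest of this subsection and in \S\ref{sec:proofsmall}, $\ell$ runs through the primes in $(Y,Y^2]$ which do not divide $q$. The test function is
\[T(\chi)=\sum_u\rho(u)\nu(u)\chi(u)\cdot\sum_\ell\overline{\alpha(\ell)\chi(\ell)}.\]
Multiply it by $L(f,\chi,1)$, and use \eqref{eq:afe} with the parameter $X\ell/u$ in the term indexed by $(u,\ell)$. For primitive $\chi$ we get
\begin{equation}
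T(\chi)L(f,\chi,1)=\sum_x\beta(x)\chi(x)e^{-x/X}+W(\chi)\sum_x\gamma(x)\overline\chi(x)e^{-x/X_0}.
\label{eq:TL}
\end{equation}
Here $x$ runs through positive fractions prime to $q$ with denominator at most $H$, and
\[\beta(x)=\sum_\ell\overline{\alpha(\ell)}\,b(x\ell),\qquad\gamma(x)=\sum_\ell\overline{\alpha(\ell)}\,b^*(x/\ell),\qquad b^*(z)=\sum_{j/u=z}\overline{\alpha(j)}\rho(u)\nu(u),\]
with $b=0$ outside the integers. By Rankin's prime number theorem for $|a_\ell|^2$ \cite{Ran},
\begin{equation}
\beta(1)=\sum_\ell|a_\ell|^2/\ell^2=\log2+o(1).
\label{eq:main}
\end{equation}
The other coefficients do not concentrate in any class modulo $w$.

\begin{proposition}
For every unit $a$ modulo $w$,
\[\sum_{\substack{x\leq XZ,\ x\neq1\\x\equiv a\bmod w}}|\beta(x)|^2\ll\frac1{\varphi(w)},\qquad\sum_{\substack{x\leq X_0Z\\x\equiv a\bmod w}}|\gamma(x)|^2\ll\frac1{\varphi(w)}.\]
\label{prop:spread}
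\end{proposition}

\begin{proof}
Since $w\leq\sqrt Y$, the Brun-Titchmarsh inequality gives, for every unit $a'$,
\begin{equation}
\sum_{\ell\equiv a'\bmod w}|\alpha(\ell)|^2\ll1/\varphi(w).
\label{eq:BT}
\end{equation}
If $\beta(x)\neq0$ and $x$ is not an integer, then $x=j/\ell$ with $\ell\nmid j$, and $\beta(x)=\overline{\alpha(\ell)}b(j)$. We sum over $\ell$ by \eqref{eq:BT} and then over $j\leq q^2$ by Lemma \ref{lem:sieve}.

If $x=j$ is an integer, then $\beta(j)=b(j_0)\sum_\ell\overline{\alpha(\ell)}\alpha(j_1\ell)$ by \eqref{eq:b}. This vanishes for $1<j\leq Y$, and $|\beta(j)|^2\ll g(j)/j$ in general. Lemma \ref{lem:sieve} completes the first bound.

For the second bound, recall that $u$ has no prime factor above $Y$. Hence $b^*(x/\ell)\neq0$ forces $\ell$ to divide the numerator of $x$. That numerator is at most $q$, so there are $O(1)$ such primes and
\[|\gamma(x)|^2\ll\sum_\ell|\alpha(\ell)|^2|b^*(x/\ell)|^2.\]
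By \eqref{eq:BT}, it is enough to show that $\sum_{z\leq X_0Z}|b^*(z)|^2\ll1$.

Let $\phi$ run through the compact dual of the group generated by the primes up to $q$, with its Haar probability measure. Consider
\[A(\phi)=\sum_{j\ q\text{-smooth}}\alpha(j)\phi(j),\qquad M(\phi)=\sum_u\rho(u)\nu(u)\phi(u).\]
The first series converges absolutely. For $z\leq X_0Z$, every $j$ occurring in $b^*(z)$ is at most $q$, so $b^*(z)$ is a Fourier coefficient of $\overline AM$. The Fourier coefficients of $AM$ are the $b(j)$ with $j$ $q$-smooth. As $|\overline AM|=|AM|$, Parseval's identity and Lemma \ref{lem:sieve} give
\[\sum_{z\leq X_0Z}|b^*(z)|^2\leq\int|AM|^2\,d\phi=\sum_{j\ q\text{-smooth}}|b(j)|^2\ll1.\qedhere\]
\end{proof}

\subsection{Shifted convolution sums}

Bounds of the following kind are well known. We need polynomial dependence on the level, so we include a proof by Jutila's circle method \cite{Jut}.

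\begin{lemma}
Let $g_1,g_2\in S_2(\Gamma_1(M))$ satisfy $|g_i(z)|\leq1/\mathrm{Im}\,z$. Let $y_1,y_2\in[1/(Mq),M/q]$, and let $k$ be an integer with $0<|k|\leq q^2$. Then
\[\int_0^1g_1(x+iy_1)\overline{g_2(x+iy_2)}\,e(-kx)\,dx\ll M^{O(1)}q^{2-1/21}.\]
\label{lem:shift}
\end{lemma}

\begin{proof}
Call the integrand $G(x)$. Since $|G|\leq M^2q^2$, we may assume that $M\leq q^{1/4}$. Let $Q=q^{11/20}$. Choose uniformly a prime $\pi\in(Q,2Q]$ which does not divide $k$. Then choose uniformly a unit $a$ modulo $M\pi$ with $a\equiv1\bmod M$, and a real number $\zeta\in[0,1/q]$. Let $\Phi$ be the density of $a/(M\pi)+\zeta$ modulo $1$.

For $j\neq0$, the average of $e(ja/(M\pi))$ over $a$ has modulus $1$ if $\pi\mid j$, and modulus $1/(\pi-1)$ otherwise. Hence
\[|\widehat\Phi(j)|\ll Q^{-1}\log(2|j|)(\log q)\min(1,q/|j|).\]
It follows that $\|\Phi-1\|_2\ll q^{-1/20}(\log q)^2$. So it is enough to bound $\int\Phi G$.

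Fix $\pi$ and $\zeta$, and let $z_i=\zeta+iy_i$. There is a matrix in $\Gamma_1(M)$ with first column $(a,M\pi)$, and it gives
\[g_i\Bigl(\frac a{M\pi}+z_i\Bigr)=(M\pi z_i)^{-2}\,g_i\Bigl(-\frac{\bar a}{M\pi}-\frac1{(M\pi)^2z_i}\Bigr).\]
The $j$-th Fourier coefficient of $g_i$ is $O(j)$, by the assumed bound. So the right hand side is a combination of the functions $e(-j\bar a/(M\pi))$ of $a$, and the sum of the moduli of its coefficients is $O\bigl((M\pi)^2|z_i|^2/y_i^2\bigr)=O(M^4Q^2)$.

As $\pi\nmid k$, Weil's bound shows that the average of $e((j\bar a-ka)/(M\pi))$ over $a$ is $O(Q^{-1/2})$ for every integer $j$. Therefore $\int\Phi G\ll M^8Q^{7/2}=M^8q^{2-3/40}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:small}}
\label{sec:proofsmall}

Consider the functions on $(\Z/w)^\times$ given by
\[\kappa=\frac1h\sum_i\psi_i,\qquad\kappa^*=\frac1h\sum_i\varepsilon_i\overline{\psi_i}.\]
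They are bounded by $1$, and $\kappa(1)=1$. By orthogonality,
\begin{equation}
\sum_a|\kappa(a)|^2=\sum_a|\kappa^*(a)|^2=\varphi(w)/h.
\label{eq:parseval}
\end{equation}
Put $V(x)=e^{-x/X}-e^{-x/X_0}$. For every $\xi\in\XX_r$, define
\[\begin{aligned}
S_1(\xi)&=\sum_{x\neq1}\beta(x)\kappa(x)\,\chi\xi(x)\,e^{-x/X_0},\\
S_2(\xi)&=\sum_x\beta(x)\kappa(x)\,\chi\xi(x)\,V(x),\\
S_3(\xi)&=\sum_x\gamma(x)\kappa^*(x)\,\overline{\chi\xi}(x)\,e^{-x/X_0}.
\end{aligned}\]
If $\xi$ is counted in the theorem, the average of \eqref{eq:TL} over the characters $\chi\xi\psi_i$ is
\[0=\beta(1)e^{-1/X_0}+S_1(\xi)+S_2(\xi)+W(\chi\xi)S_3(\xi).\]
By \eqref{eq:main}, one of the $|S_i(\xi)|$ is then at least $1/6$. So we have to prove that each $S_i$ has mean square $O(1/h)$ over all of $\XX_r$. Note that $h\leq w\leq Z$.

\emph{The sums $S_1$ and $S_3$.} The terms with $x>X_0Z$ contribute $O(q^{-10})$. If $x\neq x'$ are among the others, then the numerator of $x-x'$ is at most $H^2X_0Z<r$ in modulus. So these fractions are pairwise incongruent modulo $r$, and only the diagonal contributes to the mean square. It is $O(1/h)$ by Proposition \ref{prop:spread} and \eqref{eq:parseval}.

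\emph{The sum $S_2$.} The diagonal is $O(1/h)$ for the same reason, since $V(1)\leq1/X_0$ and the terms with $x>XZ$ are negligible. It remains to see that
\[R=\sum_{x\neq x',\ x\equiv x'\bmod r}\beta(x)\overline{\beta(x')}\,\kappa(x)\overline{\kappa(x')}\,\chi(x/x')V(x)V(x')\]
is $O(1/Z)$.

Open the convolutions, writing $x=uj/\ell$ and $x'=u'j'/\ell'$. Put $A=u\ell'$ and $B=u'\ell$, which are prime to $q$. The condition on $x$ and $x'$ becomes
\[Aj-Bj'=sr,\qquad s\neq0.\]
If $|s|>H^4$, then $\max(x,x')>XZ$, and these terms are negligible. There remain $H^{O(1)}$ choices of $(u,\ell,u',\ell',s)$, each with a bounded coefficient. We fix one of them.

Let $w'=wq/r\leq Z^2$. The condition $(jj',q)=1$ is equivalent to $(j,r)=1$ together with $(j(Aj-sr),w')=1$. When it holds, $\chi(x'/x)=\chi(1-sr\overline{Aj})$ depends only on $j$ modulo $q/r$. The values $\kappa(x)$ and $\kappa(x')$ depend only on $j$ modulo $w$. Hence the sum to be bounded has the form
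\begin{equation}
\sum_{e\mid r}\mu(e)\sum_{Aj-Bj'=sr,\ e\mid j}F(j)\,a_j\overline{a_{j'}}\,\frac{V(uj/\ell)}j\,\frac{V(u'j'/\ell')}{j'},
\label{eq:off}
\end{equation}
where $|F|\leq1$ and $F$ has period $w'$. We have
\begin{equation}
\frac{V(uj/\ell)}j=\int_{u/(\ell X)}^{u/(\ell X_0)}e^{-jy}\,dy\leq\frac{H^4}q,
\label{eq:V}
\end{equation}
and the terms with $\max(j,j')>qH^4$ are negligible.

Let $\sigma>0$. By \eqref{eq:V} and $|a_j|\leq d(j)\sqrt j$, the divisors $e>q^\sigma$ contribute $O(H^{O(1)}q^{-\sigma})$ to \eqref{eq:off}.

For $e\leq q^\sigma$, expand $F(j)\mathbf 1_{e\mid j}$ in additive characters modulo $ew'$, and insert the integral in \eqref{eq:V} for both $j$ and $j'$. Each resulting sum over $j,j'$ is an integral as in Lemma \ref{lem:shift}, with $k=sr$ and
\[g_1(z)=f\bigl(Az+a/(ew')\bigr),\qquad g_2(z)=f(Bz),\]
for some integer $a$. These are cusp forms for $\Gamma_1(N_fAB(ew')^2)$, and they are $O(1/\mathrm{Im}\,z)$. The heights $y_1$ and $y_2$ lie within a factor $H^{O(1)}$ of $1/q$. So the lemma applies with $M$ a multiple of that level, of size $(He)^{O(1)}$. The two integrations supply a factor $H^8/q^2$. In total,
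\[R\ll H^{O(1)}\bigl(q^{-\sigma}+q^{O(\sigma)-1/21}\bigr).\]
Choose $\sigma$ so small that the second exponent is negative. Then choose $\delta$ so small that $R\ll1/Z$. This proves the theorem.\qed

\subsection{Proof of Theorem \ref{th:large}}

We now take $Y=P^{1/48}$ and $X=qP/Y$. Write $q=P^aq'$ with $P\nmid q'$. Let $\HH$ be the set of integers $j$ with $j^{P-1}\equiv1\bmod P^2$. Its indicator function is the average of the characters in $\Psi$.

Multiply $L(f,\chi,1)$ by $\sum_{u\leq Y}\nu(u)\chi(u)$, and use \eqref{eq:afe} with the parameter $X/u$. The result is $A(\chi)+W(\chi)B(\chi)$, where
\[A(\chi)=\sum_jb(j)\chi(j)e^{-j/X},\qquad B(\chi)=\sum_{u\leq Y}\nu(u)\sum_j\overline{\alpha(j)}\,\chi(u/j)\,e^{-jX/(uC)}.\]
Now $b=(\nu\mathbf 1_{\leq Y})*\alpha$, so $b(1)=1$, $b(j)=0$ for $1<j\leq Y$, and $|b(j)|\leq d_4(j)/\sqrt j$. These expressions make sense for every $\chi\in\XX_q$.

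Let $\chi$ be counted in the theorem. If $a\geq3$, every element of $\chi\Psi$ is primitive. If $a=2$, exactly one element $\chi^\flat$ comes from $\XX_{q/P}$, and $W(\chi^\flat)=0$. Therefore
\begin{equation}
e^{-1/X}+\sum_{j\in\HH,\ j>Y}b(j)\chi(j)e^{-j/X}+\frac1P\sum_{\psi\in\Psi}W(\chi\psi)B(\chi\psi)-\frac{A(\chi^\flat)}P=0,
\label{eq:large}
\end{equation}
where the last term appears only when $a=2$. It suffices to show that each of the last three terms has mean square $O(q^\epsilon P^{-1/192})$ over $\XX_q$. For the last one, orthogonality modulo $q/P$ gives the bound $q^\epsilon P^{-2}(1+XP/q)\ll q^\epsilon/Y$.

\emph{The second term.} Let $N(x)=\#(\HH\cap[1,x])$, so that $N(x)\leq P+x/P$. For $Y\leq x\leq P^2$ we take products, as in \cite[\S3.3]{PT}. There is a bounded integer $k\geq1$ with $P^{4/3}\leq x^k\leq P^{8/3}$. As $\HH$ is closed under multiplication, the divisor bound gives
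\[N(x)^k\ll P^\epsilon N(x^k)\ll P^\epsilon x^{3k/4}.\]
Thus $N(x)\ll P^\epsilon x^{3/4}$ in this range, and $N(x)\ll x/P$ for $x\geq P^2$. The diagonal in the mean square is then $O(q^\epsilon Y^{-1/4})$. The pairs $j<j'$ with $j'\equiv j\bmod q$ contribute
\[\ll q^\epsilon\Bigl(P^{1/2}+\frac{\sqrt X}P\Bigr)\frac{\sqrt X}q\ll q^\epsilon Y^{-1/2},\]
because $q\geq P^2$.

\emph{The third term.} Fix $u$ and put $\gamma_j=\overline{\alpha(j)}e^{-jX/(uC)}$. We may restrict to $j\leq J=q^{1+\epsilon}Y^2/P$, and we have $\sum|\gamma_j|^2\ll q^\epsilon$. Since $\tau(\chi)^2=\sum_z\chi(z)S(z;q)$, Parseval's identity shows that the mean square of the sum attached to $u$ is
\[\frac1{q^2}\sum_{y\in(\Z/q)^\times,\ y\in\HH}\Bigl|\sum_j\gamma_jS\bigl(yj\,\overline{uN'};q\bigr)\Bigr|^2.\]
Factor the Kloosterman sums by the Chinese remainder theorem. Multiplicative convolution with $S(\cdot\,;q')/q'$ has norm at most $1$, because every Gauss sum modulo $q'$ has modulus at most $\sqrt{q'}$. So, for some unit $z_0$, the expression is at most
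\[\sum_{j\equiv j'\bmod q'}\gamma_j\overline{\gamma_{j'}}\,G(j,j'),\qquad G(j,j')=\frac1{P^{2a}}\sum_{y\in\HH\bmod P^a}S(z_0yj;P^a)\overline{S(z_0yj';P^a)}.\]
By \eqref{eq:salie},
\[|G(j,j')|\leq P^{-a}\sum_{\vartheta^2\equiv j'/j\bmod P^a}\ \Bigl|\sum_{x\bmod P^a,\ x^2\in z_0j\HH}e\bigl(2x(1-\vartheta)/P^a\bigr)\Bigr|.\]
The image of $\HH$ in $(\Z/P^a)^\times$ has odd index, so $x$ runs through a single coset of it. The inner sum vanishes unless $\vartheta\equiv1\bmod P^{a-2}$. In that case it is $P^{a-2}$ times a sum of the form \eqref{eq:heilbronn}, with $P^2\nmid k$ unless $\vartheta\equiv1\bmod P^a$. Hence
\[G(j,j')\ll P^{-1}\,\mathbf 1_{j\equiv j'\bmod P^a}+P^{-13/12}\,\mathbf 1_{j\equiv j'\bmod P^{a-2}}.\]
Using $2|\gamma_j\gamma_{j'}|\leq|\gamma_j|^2+|\gamma_{j'}|^2$, the mean square for our $u$ is
\[\ll q^\epsilon\Bigl(P^{-1}(1+J/q)+P^{-13/12}(1+JP^2/q)\Bigr)\ll q^{2\epsilon}P^{-1/12}Y^2.\]
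Summing over $u$ by Minkowski's inequality costs a factor $(\sum_{u\leq Y}|\nu(u)|)^2\ll q^\epsilon Y$. Since $P^{-1/12}Y^3=P^{-1/48}$ and $Y^{-1/4}=P^{-1/192}$, the theorem follows from \eqref{eq:large}.\qed

\section{Selmer group of an elliptic curve}
\label{sec:EC}

\subsection{Main results}

Let $E/\Q$ be any elliptic curve, and keep the notation $v(K)$, $s_p(K)$ and $o_m(K)$ of the introduction. Put $\eta=\delta/10$, where $\delta<1/10$ is as in Theorem \ref{th:small}.

\begin{theorem}
Let $m\mid n$ with $n/m\leq n^\eta$, and let $\Q(\mu_m)\subset K\subset\Q(\mu_n)$. Write the exponent of $\Gal(K/\Q)$ as $D\lambda(m)$. Then
\[v(K)\ll_Eo_m(K)\leq[K:\Q]\,\frac{d(D)}D.\]
\label{th:orbits}
\end{theorem}

\begin{theorem}
There is an absolute constant $c>0$ with the following property. If $n$ is powerful and $K=\Q(\mu_n)$, then $v(K)$, $\rank E(K)$ and $\ord_{s=1}L(E/K,s)$ are $O_E(n^{1-c})$, and $s_p(K)=O_{E,p}(n^{1-c})$ for every prime $p$.
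\label{th:powerful}
\end{theorem}

\begin{corollary}
Fix $B<2$ and $A>0$. If no prime factor of $n$ exceeds $(\log n)^B$, then
\[s_p(\Q(\mu_n))\ll_{E,p,A,B}\varphi(n)/(\log n)^A.\]
The same bound holds for the rank and the analytic rank.
\label{cor:smooth}
\end{corollary}

The passage from characters to ranks is a standard descent.

\begin{proposition}
If $K\subset\Q(\mu_n)$, then
\[\rank E(K)\leq s_p(K)\ll_{E,p}v(K)(\log2n)^2,\qquad\ord_{s=1}L(E/K,s)\ll_Ev(K)\log2n.\]
\label{prop:descent}
\end{proposition}

\begin{proof}
Each twisted $L$-function vanishes to order $O_E(\log2n)$ at $s=1$ \cite[Proposition 5.7]{IK}. This gives the last bound.

By Theorem \ref{th:kato}, only the characters counted by $v(K)$ contribute to $s_p(K)$. By Lemma \ref{lem:conj}, they form complete Galois orbits. An orbit of characters of order $e$ has $\varphi(e)$ elements and cuts out a cyclic field $F$ of degree $e$. Its contribution is at most $s_p(F)$. Since $e\ll\varphi(e)\log2n$, it is enough to show that $s_p(F)\ll e\log2n$.

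Let $F'=F(E[p])$, and let $S$ consist of its places above $p$, infinity and the bad primes of $E$. Both $E[p]$ and $\mu_p$ are constant over $F'$. By Kummer theory,
\[s_p(F)\leq s_p(F')\leq2\dim H^1(G_{F',S},\mu_p)\leq2\bigl(\#S+\dim\mathrm{Cl}(F')[p]\bigr).\]
We have $\#S\ll[F':\Q]\ll e$, and the root discriminant of $F'$ is $O_{E,p}(n)$. Minkowski's bound gives $\#\mathrm{Cl}(F')\leq|\mathrm{disc}\,F'|\,\zeta(2)^{[F':\Q]}$. So the right hand side is $O(e\log2n)$.
\end{proof}

\subsection{Conjugate characters and proof of Theorem \ref{th:orbits}}

Let $\XX(K)$ be the character group of $K$, and let $\Gamma$ be the group of $t\in\widehat\Z^\times$ with $t\equiv1\bmod\lambda(m)$. Then
\[o_m(K)=\sum_{\chi\in\XX(K)}\frac1{\#(\Gamma\chi)}.\]
If $\chi^{\lambda(m)}$ has order $e$, then $\#(\Gamma\chi)=\varphi(e\lambda(m))/\varphi(\lambda(m))\geq\varphi(e)$. The group $\XX(K)^{\lambda(m)}$ has a cyclic quotient of order $D$, in which the image of $\chi^{\lambda(m)}$ is uniformly distributed. On that quotient, the average of $1/\varphi(\text{order})$ is $d(D)/D$. This proves the second inequality.

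For the first, we may assume that $n$ is large. There are at most $d(n)n^{1-2\eta}$ characters of conductor below $n^{1-2\eta}$. This is $O(\varphi(m))$, and $\varphi(m)\leq o_m(K)$, so we may discard them. Write each remaining character as $\chi_0\chi$, as in Lemma \ref{lem:bad}, and fix $\chi_0$ and $q$. Only finitely many newforms $f$ occur, and $q\gg_En^{1-2\eta}$. Put
\[k=n/m,\qquad\Pi=\prod_{\ell\leq\eta\log n}\ell,\qquad w=(q,k^3),\qquad r=\frac q{(q,k^6\Pi)}.\]
Then $r\mid m$. Since $\Pi\leq n^{2\eta}$, both $w$ and $q/r$ are at most $n^{8\eta}\leq q^\delta$.

\emph{Conjugation is a twist of small conductor.} We claim that $\chi^{t-1}\in\XX_w$ for every $t\in\Gamma$. Let $\ell^a\|q$ and $b=v_\ell(k)$. If $b=0$, then $\ell^a\mid m$ and $\chi_\ell^{t-1}=1$. If $b\geq1$ and $a\leq3b$, there is nothing to prove at $\ell$. Otherwise $a-b\geq3$, so $\lambda(\ell^a)=\ell^b\lambda(\ell^{a-b})$. As $\lambda(\ell^{a-b})$ divides $t-1$, the order of $\chi_\ell^{t-1}$ divides $\ell^b$. Its conductor therefore divides $\ell^{b+2}$, which divides $\ell^{3b}$. This proves the claim.

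\emph{Counting in one coset.} Since $r\mid m$, the set of $\chi\in\XX_q$ with $\chi_0\chi\in\XX(K)$ is a union of cosets of $\XX_r$, and $\Gamma$ fixes $\XX_r$. Take a coset $\chi\XX_r$ with $\chi$ primitive.

A character $\chi\xi$ can be imprimitive at $\ell$ only if $v_\ell(r)=v_\ell(q)$, which forces $\ell>\eta\log n$. For each such $\ell$, this happens for a proportion at most $1/(\ell-1)$ of the $\xi$. As $\omega(q)=o(\log n)$, at least half of the coset is primitive.

Let $\Gamma'$ be the stabiliser of $\chi_0$ in $\Gamma$. It has index $O_E(1)$. By the claim, the $\Gamma'$-orbit of $\chi$ is $\{\chi\psi_1,\dots,\chi\psi_h\}$ with distinct $\psi_i\in\XX_w$. The orbit of $\chi\xi$ is then $\{\chi\xi\psi_i\}$.

Suppose that $\chi\xi$ is primitive and $L(E,\chi_0\chi\xi,1)=0$. By Lemmas \ref{lem:conj} and \ref{lem:bad}, $L(f,\chi\xi\psi_i,1)=0$ for every $i$. By Lemma \ref{lem:gauss}, the ratios $W(\chi\xi\psi_i)/W(\chi\xi)$ do not depend on $\xi$. Theorem \ref{th:small} shows that the number of such $\xi$ is
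\[\ll_E\frac{\varphi(r)}h\ll_E\sum_{\xi\in\XX_r,\ \chi\xi\text{ primitive}}\frac1{\#(\Gamma\chi_0\chi\xi)}.\]
Summing over the cosets, and then over $\chi_0$ and $q$, gives $v(K)\ll_Eo_m(K)$.\qed

\subsection{Powerful moduli and proof of Theorem \ref{th:powerful}}

By Proposition \ref{prop:descent}, it suffices to save a power of $n$ in $v(K)$. Let $n$ be large, and let $P$ be its largest prime factor.

Suppose first that $P\leq n^{\eta/16}$. Multiply the prime factors of $n$, with multiplicity and in decreasing order, until the product $k$ first reaches $n^{\eta/2}$. Then $k\leq n^\eta$. Put $m=n/k$, and let $\ell$ be the least prime factor of $k$.

No prime above $\ell$ divides $\lambda(m)$. Also $v_\ell(\lambda(m))\leq v_\ell(m)$ and $v_\ell(\lambda(n))\geq v_\ell(n)-2$. Since $n$ is powerful,
\[D=\frac{\lambda(n)}{\lambda(m)}\geq\ell^{v_\ell(k)-2}\prod_{\ell'\mid n,\ \ell'>\ell}\ell'^{\,v_{\ell'}(n)-1}\geq\frac{k^{1/2}}{P^2}\geq n^{\eta/8}.\]
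Theorem \ref{th:orbits} gives $v(K)\ll n^{1-\eta/9}$.

Now suppose that $P>n^{\eta/16}$. Then $P$ is odd and is a good prime for $E$. At most $\varphi(n)/P$ characters have conductor not divisible by $P^2$. Write any other one as $\chi_0\chi$, as in Lemma \ref{lem:bad}, with $P^a\|q$ and $a\geq2$.

Since $P$ is the largest prime factor of $n$, the $P$-primary part of $\XX_{q_0q}$ is cyclic of order $P^{a-1}$. It contains $\Psi$, and it is generated by the $P$-primary component of any primitive character. Hence $\chi_0\chi\psi$ is a Galois conjugate of $\chi_0\chi$ whenever $\psi\in\Psi$ and $\chi\psi$ is primitive.

By Lemma \ref{lem:conj}, the characters with vanishing $L$-value are thus among those counted in Theorem \ref{th:large}. Summing over $\chi_0$ and $q\mid n$ gives $v(K)\ll n^{1+\epsilon}P^{-1/192}\leq n^{1+\epsilon-\eta/3072}$.\qed

\subsection{Proof of Corollary \ref{cor:smooth}}

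Let $y=\log n$, and assume without loss of generality that $B>1$. By Theorem \ref{th:orbits} and Proposition \ref{prop:descent}, we need a divisor $k\leq n^\eta$ of $n$ such that $D=\lambda(n)/\lambda(n/k)$ exceeds any fixed power of $y$. Put $U=\exp((\log y)^3)$.

Suppose that some prime power $\ell^a\|n$ exceeds $U$. Take for $k$ the largest power of $\ell$ which is at most $U$. The $\ell$-part of $\ell'-1$ is at most $y^B$ for every prime $\ell'\mid n$. So $D\geq k/y^{3B}\geq U/y^{4B}$, which is enough.

Otherwise $\omega(n)\geq y/(\log y)^3$. Let $\mathcal R$ be the set of primes which divide $\ell-1$ for some prime $\ell\mid n$. Fix $2<a<a'<B/(B-1)$. We claim that $\#\mathcal R>(\log y)^a$ when $n$ is large.

If not, replacing $\mathcal R$ by the first $\#\mathcal R$ primes shows that $\omega(n)$ is at most the number of $(\log y)^{a'}$-smooth integers up to $y^B$. By Rankin's bound for smooth numbers, this is at most $y^{B(1-1/a')+o(1)}$. Since $B(1-1/a')<1$, this is a contradiction.

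For $\pi\in\mathcal R$, let $n_\pi$ be the product of the $\ell^{v_\ell(n)}$ with $\pi\mid\ell(\ell-1)$. Each $\ell$ occurs for $O(\log y)$ values of $\pi$, so $\sum_\pi\log n_\pi\ll y\log y$. Take the $j$ primes $\pi$ with the smallest $n_\pi$, where $j$ is the integer part of a small enough constant times $(\log y)^{a-1}$. The least common multiple $k$ of these $n_\pi$ is at most $n^\eta$. The $j$ primes divide $\lambda(n)$ and do not divide $\lambda(n/k)$. Hence $D\geq2^j$, which is enough because $a-1>1$.\qed

\subsection{Examples}

\begin{example}
Let $m$ be arbitrary, and let $F$ be an abelian field of conductor at most $m^\eta$ and degree prime to $\varphi(m)$. For $K=F(\mu_m)$, we have $\XX(K)=\XX(F)\times\XX_m$. The orbits of $\Gamma$ on $\XX(F)$ correspond to the cyclic subfields of $F$. If there are $z(F)$ of them, then $o_m(K)=z(F)\varphi(m)$, and
\[\rank E(F(\mu_m))\ll_Ez(F)\,\varphi(m)(\log2m)^2.\]
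For $F$ of prime degree, $z(F)=2$. For the $j$-th layer of a cyclotomic $\Z_\ell$-extension, $z(F)=j+1$.
\label{ex:F}
\end{example}

\begin{example}
Every cyclotomic field lies in a slightly larger one where the corank is small compared with the degree. Fix $A>0$ and let $m$ be large. Since $\varphi(m)$ has $O(\log m)$ prime factors, some prime $\pi\asymp(\log m)^{A+2}$ does not divide it. By Linnik's theorem, there is a prime $\ell\equiv1\bmod\pi$ with $\ell\leq(\log m)^{O_A(1)}$. Then $\pi$ divides $\lambda(m\ell)/\lambda(m)$, so the proportion of characters modulo $m\ell$ whose $\Gamma$-orbit has fewer than $\pi-1$ elements is at most $1/\pi$. Hence
\[s_p(\Q(\mu_{m\ell}))\ll_{E,p,A}\varphi(m\ell)/(\log m)^A.\]
\end{example}

\begin{example}
Let $n$ be the product of the primes up to $x$. For fixed $\epsilon>0$, Brun's sieve shows that only $O_\epsilon(x/\log^2x)$ primes above $\epsilon x$ divide $\lambda(n)$. So $\lambda(n)=n^{o(1)}$, as stated in the introduction. Corollary \ref{cor:smooth} applies to $n$, and Theorem \ref{th:powerful} applies to $n^2$. For every $A>0$,
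\[\rank E(\Q(\mu_n))\ll_{E,A}\frac{\varphi(n)}{(\log n)^A},\qquad\rank E(\Q(\mu_{n^2}))\ll_En^{2-2c}.\]
\end{example}

\begin{thebibliography}{BFKMMS}

\bibitem[Ang]{Ang} A.~Angurel, \emph{Kolyvagin systems of rank 0 and the structure of the Selmer group of elliptic curves over abelian extensions}, arXiv:2504.20759.

\bibitem[BFKMMS]{BFKMMS} V.~Blomer, \'E.~Fouvry, E.~Kowalski, Ph.~Michel, D.~Mili\'cevi\'c and W.~Sawin, \emph{The second moment theory of families of $L$-functions}, arXiv:1804.01450.

\bibitem[Chi]{Chi} G.~Chinta, \emph{Analytic ranks of elliptic curves over cyclotomic fields}, J. reine angew. Math. 544 (2002), 13--24.

\bibitem[DK]{DK} A.~Dasgupta and R.~Khan, \emph{Upper bounds for analytic ranks of elliptic curves over cyclotomic fields}, arXiv:2502.19566.

\bibitem[DFK]{DFK} C.~David, J.~Fearnley and H.~Kisilevsky, \emph{Vanishing of $L$-functions of elliptic curves over number fields}, in Ranks of elliptic curves and random matrix theory, Cambridge University Press, 2007.

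\bibitem[FN]{FN} M.~Fischer and A.~C.~Nordentoft, \emph{Diophantine rank stability and non-vanishing of $L$-functions}, arXiv:2606.31646.

\bibitem[FI]{FI} J.~Friedlander and H.~Iwaniec, \emph{Opera de Cribro}, American Mathematical Society, 2010.

\bibitem[HB]{HB} D.~R.~Heath-Brown, \emph{An estimate for Heilbronn's exponential sum}, in Analytic number theory, vol.~2, Progr. Math. 139, Birkh\"auser, 1996, 451--463.

\bibitem[IK]{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, American Mathematical Society, 2004.

\bibitem[JL]{JL} H.~Jacquet and R.~P.~Langlands, \emph{Automorphic forms on $\mathrm{GL}(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem[Jut]{Jut} M.~Jutila, \emph{A variant of the circle method}, in Sieve methods, exponential sums, and their applications in number theory, Cambridge University Press, 1997.

\bibitem[Kat]{Kato} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque 295 (2004), 117--290.

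\bibitem[Kim]{Kim} C.-H.~Kim, \emph{The structure of Selmer groups and the Iwasawa main conjecture for elliptic curves}, arXiv:2203.12159.

\bibitem[Kur]{Kur} M.~Kurihara, \emph{The structure of Selmer groups of elliptic curves and modular symbols}, in Iwasawa theory 2012, Springer, 2014.

\bibitem[MR]{MR} B.~Mazur and K.~Rubin, \emph{Arithmetic conjectures suggested by the statistical behavior of modular symbols}, Exp. Math. 32 (2023).

\bibitem[MTT]{MTT} B.~Mazur, J.~Tate and J.~Teitelbaum, \emph{On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer}, Invent. Math. 84 (1986), 1--48.

\bibitem[PS]{PS} \emph{Power-saving bounds for analytic and Mordell-Weil ranks of elliptic curves over cyclotomic fields}, arXiv:2612.16888.

\bibitem[PT]{PT} V.~Pa\c{s}ol and G.~C.~\c{T}urca\c{s}, \emph{Central nonvanishing of Dirichlet twists and stabilization in cyclotomic towers}, arXiv:2612.41574.

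\bibitem[Ran]{Ran} R.~A.~Rankin, \emph{Contributions to the theory of Ramanujan's function $\tau(n)$ and similar arithmetical functions I, II}, Proc. Cambridge Philos. Soc. 35 (1939), 351--372.

\bibitem[Roh]{Roh} D.~E.~Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. 75 (1984), 409--423.

\bibitem[Shi]{Shiu} P.~Shiu, \emph{A Brun-Titchmarsh theorem for multiplicative functions}, J. reine angew. Math. 313 (1980), 161--170.

\end{thebibliography}

\end{document}
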